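\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{The Picard rank of semi-Fano $3$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A semi-Fano $3$-fold is a nonsingular weak Fano $3$-fold whose anticanonical morphism contracts no divisor to a point. Its Picard group embeds in that of a K3 surface, so its Picard rank is at most $20$. I show that the Picard rank is at most $18$, and that rank $17$ occurs. If the anticanonical system is basepoint free and the automorphism group is finite, the maximum is exactly $17$. The proof measures the variation of the anticanonical K3 surfaces. A large Picard rank forces the $3$-fold to carry vector fields, and rank $19$ leads to a linear group action that does not exist.
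\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a nonsingular projective $3$-fold. If $-K_X$ is ample, the classification of Mori and Mukai \cite{MM81} shows that the Picard rank $\rho(X)$ is at most $10$. If $-K_X$ is only nef and big, there is no classification, and $\rho(X)$ can be much larger. In that case $X$ is a crepant resolution $h\colon X\to Y$ of a Gorenstein canonical Fano $3$-fold. The additional classes come from Weil divisors on $Y$ that are not $\Q$-Cartier and from the exceptional divisors of $h$. Estimates for the Picard rank of singular Fano $3$-folds, such as those of \cite{Liu26}, concern $\rho(Y)$ and do not count these classes.

Corti, Haskins, Nordstr\"om and Pacini \cite{CHNP13} call $X$ \emph{semi-Fano} if $h$ contracts no divisor to a point. These $3$-folds supply the building blocks of the twisted connected sum $G_2$-manifolds of \cite{CHNP15}. They share a Lefschetz property with Fano $3$-folds: if $S\in\vert{-}K_X\vert$ is a nonsingular K3 surface, then $\Pic X\to\Pic S$ is injective. This gives $\rho(X)\leq 20$.

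Better bounds are known for particular $Y$. Kaloghiros \cite{Kal11} bounds the class group of terminal quartic $3$-folds. Their small resolutions have Picard rank at most $16$, with equality for the Burkhardt quartic. This is the largest Picard rank of a semi-Fano $3$-fold that I know of in the literature. In general, however, $Y$ is singular along curves. I prove:

\begin{thm}\label{thm:main}
Let $X$ be a semi-Fano $3$-fold with anticanonical model $Y$, and write $(-K_X)^3=2g-2$.
\begin{itemize}
\item[(i)] $\rho(X)\leq 18$.
\item[(ii)] If $\vert{-}K_X\vert$ is basepoint free and $\dim\Aut X\leq g-2$, then $\rho(X)\leq 17$. The condition on $\Aut X$ holds whenever $\Aut X$ is finite.
\item[(iii)] If $g\geq 6$ and $\vert{-}K_Y\vert$ embeds $Y$ as an intersection of quadrics, then $\rho(X)\leq 17$.
\item[(iv)] There is a semi-Fano $3$-fold of Picard rank $17$ with basepoint free anticanonical system and finite automorphism group.
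\end{itemize}
\end{thm}

Thus the bound in (ii) is sharp, and the maximal Picard rank of all semi-Fano $3$-folds is $17$ or $18$. I expect that it is $17$, but I have not excluded $18$ in the cases that (ii) and (iii) leave open.

\subsection*{Outline}
In Section~\ref{sec:general}, I deform $X$ so that its K3 surfaces are as general as the lattice $\Pic X$ allows, following \cite{Bea04,CHNP13}. I also treat the case where $\vert{-}K_X\vert$ has base points.

In Section~\ref{sec:variation}, I assume that $\rho(X)\geq 18$ and study the anticanonical system. Its members have Du Val singularities outside a subset of codimension $2$. Their periods vary in at most $20-\rho(X)$ directions, and all the remaining directions come from automorphisms of $X$. This proves (ii). The analogous question of variation for curves on a K3 surface is studied in \cite{DH22}.

Section~\ref{sec:19} excludes Picard rank $19$. The quotient of the locus of Du Val members by $\Aut^0X$ would be a weighted projective line. The K3 lattice restricts its weights, and none of the remaining pairs of weights is realized by a linear representation. Section~\ref{sec:blowups} proves (iii) and (iv) by blowing up.

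\subsection*{Notations and conventions}
Varieties are defined over $\C$. For a semi-Fano $3$-fold $X$, I write $A=-K_X$ and $V=H^0(X,A)$, so that $\dim V=g+2\geq 4$. The map defined by $V$ is $\varphi\colon X\dashrightarrow\PS^{g+1}$. For $s\in V\smallsetminus 0$, the divisor of $s$ is $S_s$, and $\omega_s$ is the residue on $S_s$ of the rational $3$-form $1/s$. Finally,
\[
U=\{s\in V\smallsetminus 0 : S_s\text{ is normal with at worst Du Val singularities}\}.
\]
This is an open cone, with projectivization $\PS(U)\subset\vert A\vert$. By inversion of adjunction, $s\in U$ if and only if $(X,S_s)$ is plt.

\section{General semi-Fano $3$-folds}\label{sec:general}

\subsection{Definitions and first results}
I use the following known facts.
\begin{enumerate}
\item[1.] A general $S\in\vert A\vert$ is a nonsingular K3 surface \cite{Re83,CHNP13}.
\item[2.] The restriction $H^2(X,\Q)\to H^2(S,\Q)$ is injective \cite{CHNP13}.
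\item[3.] Since $X$ is nonsingular, every crepant divisor over $Y$ lies on $X$. Hence none is centred at a point, and $Y$ has cDV singularities \cite[\S5.3]{KM98}.
\end{enumerate}
Denote by $N$ the image of $H^2(X,\Q)$, and by $T\subset H^2(S,\Z)$ its orthogonal complement. The lattice $T$ has signature $(2,20-\rho(X))$. It contains the class of every $2$-cycle on $S$ that bounds in $X$, and $T_\C$ contains $\omega_s$.

\begin{dfn}
A semi-Fano $3$-fold is \emph{general} if, for very general $s\in V$, we have $\Pic(S_s)_\Q=N$ and, when $\rho(X)\leq 19$, the period $\omega_s$ lies on no hyperplane of $T_\C$ defined over $\overline{\Q}$.
\end{dfn}

\begin{lem}[\cite{Bea04,CHNP13}]\label{lem:deform}
Every semi-Fano $3$-fold has arbitrarily small deformations that are general semi-Fano $3$-folds.
\end{lem}

\begin{proof}
Consider the exact sequence
\[
0\to\Omega^2_X\to T_X(-\log S)\to T_S\to 0.
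\]
The coboundary $H^1(T_S)\to H^2(\Omega^2_X)$ is dual to the restriction $H^{1,1}(X)\to H^{1,1}(S)$, so it is surjective. Hence $H^2(T_X(-\log S))=0$, and the deformation space of $(X,S)$ is smooth. It maps submersively to the period domain of $T$.

Small deformations of $X$ are weak Fano, because the sections of $mA$ extend. They are semi-Fano, because a divisor contracted to a point would lie in the kernel of the restriction to $S$. A very general small deformation therefore has one member with the required properties, and then its very general member has them too.
\end{proof}

\begin{lem}\label{lem:lines}
If $X$ is general and $\vert A\vert$ is basepoint free, then $\varphi(\Exc h)$ is a finite union of lines and points.
\end{lem}

\begin{proof}
Let $E$ be an exceptional prime divisor, and suppose that the curve $\varphi(E)$ is not a line. A very general hyperplane meets it in at least two general points. Let $C_1,C_2\subset S$ be components of the fibres of $E$ over two such points. They are disjoint $(-2)$-curves on $S$, and they are numerically equivalent on $X$. Thus $C_1-C_2$ is a nonzero algebraic class in $T$, a contradiction.
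\end{proof}

\subsection{Anticanonical systems with base points}

\begin{pro}\label{pro:base}
If $\vert A\vert$ has base points, then $\rho(X)\leq 18$.
\end{pro}

\begin{proof}
Let $S\in\vert A\vert$ be general. The space $V$ surjects onto $H^0(S,A_{\vert S})$. By \cite{SD74}, $\vert A_{\vert S}\vert=\Gamma+\vert gF\vert$, where $\vert F\vert$ is an elliptic pencil with section $\Gamma$. The image $W$ of $\varphi$ is therefore a surface whose general hyperplane section is a rational normal curve. It is either nonsingular or a cone.

\emph{Step 1.} Assume that $W$ is nonsingular. Resolve $\varphi$ to a morphism $\pi\colon\widetilde X\to W$, whose general fibre $F_w$ is an elliptic curve. Let $s_0$ define a general hyperplane tangent to $W$ at a general point $w$, and let $s_1$ be general. In suitable local coordinates at $w$, we have $s_0/s_1=uv$.

Put $s_t=s_0-ts_1$. For general $s$, the residue $\omega_s$ has no zeros or poles along a general fibre. Hence, near $F_w$,
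\[
\frac1{s_t}=\frac{du\wedge dv\wedge\eta}{uv-t},
\]
where $\eta$ is a nowhere vanishing holomorphic relative $1$-form.

The products of the vanishing circle of $\{uv=t\}$ with a basis of $H_1(F_w,\Z)$ are two tori in $S_{s_t}$. They bound in $X$, and all their intersection numbers vanish. As $t\to0$, their periods tend to $2\pi i$ times the periods of $\eta$ on $F_w$, so their classes are independent over $\R$. Thus $T$ contains an isotropic plane, and $\rho(X)\leq18$.

\emph{Step 2.} Assume from now on that $W$ is a cone. The hyperplanes through its vertex give $A\sim gD+R$, where $D$ moves in a pencil without fixed components and $R$ is effective. Restricting to $S$ shows that $R_{\vert S}=\Gamma$ and that the pencil cuts out $\vert F\vert$. In particular, its base locus is disjoint from $S$.

The Minimal Model Program for $D$ therefore consists of flops in curves disjoint from $S$. These preserve nonsingularity \cite{Kol89}, the Picard rank and the semi-Fano property. So we may assume that $D$ is nef. As $D^2\cdot A=0$ and $D\cdot A^2=1$, it defines a fibration $f\colon X\to\PS^1$ in weak del Pezzo surfaces of degree $1$.

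Let $z_0$ and $z_1$ be equations of $R$ and $S$. Since $R^1f_*\cO(kA)=0$ for $k\geq0$, the quotient of $\bigoplus_k f_*\cO(kA)$ by $z_1$ is the Weierstrass algebra of $S$. Lift its generators, and complete the square and the cube. The relative anticanonical model $X'$ of $X$ then has equation
\[
y^2=x^3+ax+b,\qquad a=\sum a_jz_0^{4-j}z_1^j,\quad b=\sum b_jz_0^{6-j}z_1^j,
\]
where $a_j$ and $b_j$ are forms on $\PS^1$ of degrees $8-gj$ and $12-gj$.

\emph{Step 3.} The generic fibre of $X'$ has no singular point on $\{z_0=0\}$. Indeed, such a point would spread to a curve of singularities disjoint from $\{z_1=0\}$. Over it would lie a divisor of $X$ disjoint from $S$, which $h$ would contract to a point.

If $g\geq3$, then $z_0^2$ divides $a$ and $b$, and there is such a singular point. Hence $g=2$. Write
\[
\Delta=4a^3+27b^2=\sum\Delta_kz_0^kz_1^{12-k},\qquad\deg\Delta_k=2k.
\]
The discriminant of a nonsingular Weierstrass surface vanishes to order at most $2$, so $\Delta_k\neq0$ for some $k\leq2$. If $m_t$ is the order of $\Delta$ along the fibre over $t\in\PS^1$, it follows that $\sum m_t\leq4$.

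Let $n_t$ be the number of components of $f^{-1}(t)$. The fibres of $X'$ are irreducible, so $n_t-1$ of these components are exceptional over $X'$. They restrict to independent classes on a general member of $\vert A\vert$, supported on curves contracted in its Weierstrass model. The fibre of that member over $t$ thus has at least $n_t$ components, and its discriminant has order $m_t$ at $t$. Hence $n_t-1\leq m_t$, and
\[
\rho(X)\leq 1+9+\sum_t(n_t-1)\leq 14.\qedhere
\]
\end{proof}

\section{Variation of anticanonical surfaces}\label{sec:variation}

Throughout this section, $X$ is a general semi-Fano $3$-fold, $\vert A\vert$ is basepoint free and $\rho(X)\geq18$.

\subsection{Members that are not Du Val}
I need the following description of $Y$ \cite{CPS05}. Either $-K_Y$ is very ample, or $Y$ is a double cover of a $3$-fold $W$ of minimal degree. If $W$ is singular, there are three possibilities.
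\begin{enumerate}
\item[(a)] $W$ is a quadric cone, and the branch divisor is cut out by a quartic.
\item[(b)] $W$ is the Veronese cone, and $Y$ is a sextic in $\PS(1,1,1,2,3)$.
\item[(c)] $W$ is the image of a scroll $\F(d_1,d_2,0)$ with $d_1\geq d_2\geq0$ and $d_1+d_2\geq3$. Then $Y$ has a crepant model
\[
Y'=\Big\{w^2=\sum_{i+j+k=4}\gamma_{ijk}x_1^ix_2^jx_3^k\Big\}\to\F(d_1,d_2,0),
\]
where $\gamma_{ijk}$ is a form on $\PS^1$ of degree $id_1+jd_2-2(d_1+d_2-2)$.
\end{enumerate}

\begin{lem}\label{lem:point}
For every $y\in\varphi(X)$, a general hyperplane through $y$ defines an element of $U$.
\end{lem}

\begin{proof}
The plt property can be checked on $Y$ or on a crepant model. By Bertini's theorem, only points $p\in Y$ over $y$ matter.

Suppose that $\mathfrak m_p$ is integral over $\mathfrak m_y\cO_{Y,p}$. Then general elements of these two ideals define pairs with the same discrepancies, and the claim holds because $p$ is cDV. This covers the very ample case. It also covers a double cover with local equation $w^2=r$ when $r$ is a unit or $r\in\mathfrak m_y^2$. If $r\in\mathfrak m_y\smallsetminus\mathfrak m_y^2$ and $W$ is nonsingular at $y$, the general member is nonsingular at $p$. The singular points of $W$ remain.

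In case (a), we may assume that $r\in\mathfrak m_y\smallsetminus\mathfrak m_y^2$. A general hyperplane section of $W$ through $y$ has an ordinary double point, given by an equation in local coordinates $r,u_1,u_2$. Its preimage in $Y$ is obtained by substituting $r=w^2$, and has an isolated singularity. If the quadratic part has rank $2$ on $\{r=0\}$, this singularity is of type $A_n$. Otherwise the quadratic part can be written $u_1^2+ru_2$, and the singularity is of type $D_n$.

In case (b), write $Y=\{w^2=cz^3+z^2q_2+zq_4+q_6\}$. If $c=0$, the blowup of $(0{:}0{:}0{:}1{:}0)$ with weights $\frac12(1,1,1,1)$ gives a divisor of discrepancy at most $0$ over a point. This is excluded. If $c\neq0$, then $p$ is nonsingular, and the member is cut out by a general quadratic form in local coordinates.

In case (c), choose coordinates so that the curve over $y$ is $C=\{x_1=x_2=0\}$. The forms $\gamma_{004}$ and $\gamma_{013}$ have negative degree and vanish, while $\deg\gamma_{103}\leq1$. If $\gamma_{103}=0$, then $Y'$ is singular along $C$, and there is a crepant divisor over $p$. So $\gamma_{103}\neq0$.

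The member is $\{c_1x_1+c_2x_2=0\}$, with $c_i$ a general form of degree $d_i$. Near $C$, put $x_1=c_2x$ and $x_2=-c_1x$. The equation becomes $w^2=\gamma_{103}c_2x+O(x^2)$. As $\gamma_{103}c_2$ has simple zeros, there are at worst ordinary double points along $C$.
\end{proof}

\begin{pro}\label{pro:codim}
The set $V\smallsetminus U$ has codimension at least $2$.
\end{pro}

\begin{proof}
Suppose that $S_s$ has an isolated singular point. Its Milnor fibre embeds in a nearby nonsingular member, so its Milnor lattice maps to $T$, preserving intersection numbers. An isolated singularity that is not Du Val deforms to $A_3$, whereas $T$ has no negative definite sublattice of rank $3$. Hence $S_s$ has nonisolated singularities whenever $s\notin U$.

Suppose that these members fill an irreducible hypersurface $Z\subset\vert A\vert$. Choose an irreducible variety
\[
I\subset\{(x,[s])\in X\times Z: S_s\text{ is singular at }x\}
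\]
that dominates $Z$ with fibres of positive dimension. Differentiate the relation $s(x)=0$ at a general point of $I$. Since $ds(x)=0$, the tangent hyperplane to $Z$ at $[s]$ consists of the sections vanishing at $x$.

Thus $\varphi(x)$ depends only on $[s]$. The fibres of $I\to Z$ are contracted by $\varphi$, and the dual variety of $Z$ lies in $\varphi(\Exc h)$. By Lemma~\ref{lem:lines} it is a line or a point. By biduality it is a point $y$, and $Z$ consists of the hyperplanes through $y$. This contradicts Lemma~\ref{lem:point}.
\end{proof}

\subsection{Periods and vector fields}
Let
\[
\Omega=\{\omega\in T_\C:\omega^2=0,\ \omega\cdot\overline\omega>0\},\qquad\mathcal D=\Omega/\C^*.
\]
By simultaneous resolution of Du Val singularities, $s\mapsto\omega_s$ defines a holomorphic map $U\to O(T)\backslash\Omega$, homogeneous of degree $-1$. Denote by $v$ the generic rank of the induced period map $\PS(U)\to O(T)\backslash\mathcal D$.

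\begin{lem}\label{lem:v}
We have $1\leq v\leq20-\rho(X)$. In particular, $\rho(X)\neq20$.
\end{lem}

\begin{proof}
The upper bound is $\dim\mathcal D$. Suppose that $v=0$, so that the periods lie on a line $\C\omega_0$ modulo $O(T)$. The stabilizer of this line is finite, say of order $k$. Then $(\omega_s/\omega_0)^k$ is a nonzero holomorphic function on $U$, homogeneous of degree $-k$. It extends to $V$ by Proposition~\ref{pro:codim}, which is absurd.
\end{proof}

Mark the surfaces $S_s$ over a small ball of nonsingular members, and let $\Lambda\subset T_\C$ be the span of their periods. By analytic continuation, $\Lambda$ is invariant under monodromy.

\begin{lem}\label{lem:span}
We have $\Lambda\cap\overline\Lambda\neq0$.
\end{lem}

\begin{proof}
We know that $\dim\Lambda\geq2$ and that $T$ has rank at most $4$. If the lemma fails, then $T_\C=\Lambda\oplus\overline\Lambda$ and $\dim\Lambda=2$. The plane $\Lambda$ contains infinitely many isotropic lines, so it is isotropic.

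A general line in $\vert A\vert$ lies in $\PS(U)$. The local monodromy $\gamma$ at one of its singular members is nontrivial. Otherwise the period map would lift to a nonconstant map from $\PS^1$ to a bounded domain. The element $\gamma$ lies in the Weyl group of the vanishing cycles, so it has finite order and fixes a nonzero vector. Its eigenvalues on $\Lambda$ are therefore $1$ and some $\zeta\neq1$.

The two eigenlines are isotropic lines in the complexifications of $T^\gamma$ and $(T^\gamma)^\perp$. Both lattices are nondegenerate of rank $2$. Hence $\Lambda$ is defined over $\overline\Q$, which is impossible since $X$ is general.
\end{proof}

\begin{pro}\label{pro:aut}
We have $\dim\Aut X=g+1-v$.
\end{pro}

\begin{proof}
Let $S=S_s$ be very general. The kernel of the Kodaira--Spencer map $H^0(A_{\vert S})\to H^1(T_S)$ is $H^0(T_{X\vert S})$. By the local Torelli theorem, it has dimension $g+1-v$. The sequence
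\[
0\to\Omega^2_X\to T_X\to T_{X\vert S}\to0
\]
reduces the proposition to the vanishing of the coboundary $H^0(T_{X\vert S})\to H^1(\Omega_X^2)$. By Serre duality, this means that
\begin{equation}\label{eq:obs}
\int_S\iota_\theta\beta\wedge\omega_s=0\qquad\text{for all }\theta\in H^0(T_{X\vert S}),\ \beta\in H^{1,2}(X).
\end{equation}

Polarize the members by an ample class of $X$. Those isomorphic to $S$ form a subvariety of $\vert A\vert$, which is nonsingular at $[s]$ with tangent space $H^0(T_{X\vert S})$. The family is trivial over a connected \'etale neighbourhood $B$ of $[s]$ in this subvariety. This gives a morphism $S\times B\to X$.

Choose a nonsingular projective compactification $\overline B$, and resolve the rational map $S\times\overline B\dashrightarrow X$. Denote by $\mu$, $p$ and $q$ the morphisms from the resolution to $X$, $\overline B$ and $S$. Then
\[
\Psi\colon H^3(X,\Q)\otimes T\to H^1(\overline B,\Q),\qquad\beta\otimes\tau\mapsto p_*(\mu^*\beta\cup q^*\tau),
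\]
is a morphism of Hodge structures of type $(-2,-2)$. It vanishes on $H^{2,1}(X)\otimes\omega_s$, which has type $(4,1)$.

There are countably many rational subspaces of $H^3(X,\Q)\otimes T$. As $s$ is very general, $\ker\Psi$ must contain $H^{2,1}(X)\otimes\omega_{s'}$ for all $s'$ near $s$, and hence $H^{2,1}(X)\otimes\Lambda$. By conjugation, it contains $H^3(X,\C)\otimes(\Lambda\cap\overline\Lambda)$.

By Lemma~\ref{lem:span}, the Hodge substructure $\{\tau\in T_\Q:\Psi(\,\cdot\otimes\tau)=0\}$ is nonzero. But $T$ is the transcendental lattice of $S$, so $T_\Q$ is irreducible and $\Psi=0$.

For $\beta\in H^{1,2}(X)$, the class $\Psi(\beta\otimes\omega_s)$ is that of a holomorphic $1$-form on $\overline B$. Its value on the tangent vector $\theta$ is the integral in \eqref{eq:obs}. This form is zero, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The hypotheses are preserved by small deformations, so we may assume that $X$ is general. If $\rho(X)\geq18$, then $v\leq2$, and Proposition~\ref{pro:aut} gives $\dim\Aut X\geq g-1$.
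\end{proof}

\section{Semi-Fano $3$-folds of Picard rank $19$}\label{sec:19}

By Lemma~\ref{lem:deform}, Proposition~\ref{pro:base} and Lemma~\ref{lem:v}, Theorem~\ref{thm:main}(i) reduces to the following statement.

\begin{thm}\label{thm:19}
There is no general semi-Fano $3$-fold $X$ with $\rho(X)=19$ and $\vert A\vert$ basepoint free.
\end{thm}

Assume that $X$ is one. Then $T$ has rank $3$ and $v=1$. The linear algebraic group $G=\Aut^0X$ has dimension $g$. It acts linearly on $V$ and trivially on $H^2(X,\Q)$. A Du Val K3 surface has no vector fields, and $H^0(T_X)\to H^0(T_{X\vert S})$ is injective for every member $S$. So $G$ acts on $\PS(U)$ with finite stabilizers.

\subsection{The quotient of the anticanonical system}
The first lemma is a version of the separatedness argument of Matsusaka and Mumford \cite{MaMu64}.

\begin{lem}\label{lem:proper}
The action of $G$ on $\PS(U)$ is proper.
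\end{lem}

\begin{proof}
Let $(B,0)$ be a germ of a nonsingular curve, with parameter $t$. Let $s,s'\colon B\to U$ and $\gamma\colon B\smallsetminus0\to G$ satisfy $\gamma[s]=[s']$. I show that $\gamma$ extends over $0$.

Let $\mathcal S,\mathcal S'\subset X\times B$ be the corresponding divisors, and let $X_0$ be the central fibre. By inversion of adjunction \cite{Kaw07}, the pair $(X\times B,\mathcal S+X_0)$ is log canonical. Its only lc centres inside $X_0$ are $X_0$ and $\mathcal S\cap X_0$. The same holds for $\mathcal S'$.

The birational self-map $\gamma$ of $X\times B$ identifies the forms $\frac{dt}{t}\wedge\frac1s$ and $\frac{dt}{t}\wedge\frac1{s'}$ up to a unit and a power $t^k$. The log discrepancy of $\gamma^{-1}(X_0)$ for the first pair and that of $\gamma(X_0)$ for the second are $k$ and $-k$, in some order. Both are nonnegative, so $k=0$.

The valuation $\gamma^{-1}(X_0)$ is therefore an lc place of the first pair. Its residue field is $\C(X)$, and $X$ cannot dominate a K3 surface because $h^{2,0}(X)=0$. So its centre is $X_0$, and $\gamma$ is an isomorphism in codimension $1$. It follows that $\gamma$ and $\gamma^{-1}$ preserve $H^0(X,mA)\otimes\cO_B$. For suitable $m$, the group $G$ is closed in $\mathrm{GL}(H^0(X,mA))$, and hence $\gamma$ extends.
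\end{proof}

\begin{pro}\label{pro:quot}
There are homogeneous $G$-invariant polynomials $f_a,f_b$ on $V$, of positive degrees $a,b$, with the following properties.
\begin{enumerate}
\item[1.] $(f_a,f_b)\colon U\to\C^2\smallsetminus0$ is a principal $G$-bundle. In particular, $G$ acts freely on $U$ and $\C[V]^G=\C[f_a,f_b]$.
\item[2.] $U=V\smallsetminus\{f_a=f_b=0\}$.
\item[3.] $G$ is simply connected.
\item[4.] $a+b=g+2$.
\end{enumerate}
\end{pro}

\begin{proof}
By Lemma~\ref{lem:proper}, $\mathcal C=[\PS(U)/G]$ is a smooth separated Deligne--Mumford curve. A general line of $\vert A\vert$ maps to it nontrivially, so it is compact.

By Proposition~\ref{pro:codim}, $\PS(U)$ and $U$ are simply connected. As $G$ is connected, $\mathcal C$ and $[U/G]$ are simply connected too. Behrend and Noohi \cite{BN06} show that every compact, simply connected, smooth Deligne--Mumford curve is a weighted projective stack
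\[
\PS(a,b)=[(\C^2\smallsetminus0)/\C^*],
\]
where $a$ and $b$ need not be coprime.

Now $[U/G]\to\mathcal C$ is the complement of the zero section in a line bundle $\cO(k)$, so its fundamental group is $\Z/k\Z$. Hence $k=\pm1$, and $[U/G]\simeq\C^2\smallsetminus0$. The two coordinates pull back to homogeneous holomorphic functions on $U$. These extend to polynomials on $V$, which proves~1.

The set $U\cap\{f_a\neq0\}$ is a principal $G$-bundle over an affine variety, so it is affine. Its complement in $\{f_a\neq0\}$ has codimension at least $2$, and is therefore empty. The same applies to $f_b$, which proves~2.

Item~3 follows from the homotopy sequence, since $\pi_1(U)=0$ and $\pi_2(\C^2\smallsetminus0)=0$.

Finally, contract a constant volume form on $V$ with the $g$ linear vector fields given by a basis of $\operatorname{Lie}G$. The result is a $2$-form of weight $g+2$. Both this form and $df_a\wedge df_b$ generate the determinant of the conormal bundle of the orbits at every point of $U$. Their ratio is a unit on $U$, hence a constant. Comparing weights proves~4.
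\end{proof}

\begin{lem}\label{lem:weights}
The degrees $a$ and $b$ are coprime and belong to $\{1,2,3,4,6\}$. The set $\PS(U)\cap\{f_b=0\}$ is a single orbit $G/\mu_a$, and similarly with $a$ and $b$ exchanged.
\end{lem}

\begin{proof}
Let $s\in U$ satisfy $f_b(s)=0$. By Proposition~\ref{pro:quot}, $\zeta s\in Gs$ exactly when $\zeta\in\mu_a$, and the element $\gamma\in G$ with $\gamma s=\zeta s$ is unique. This gives the second statement.

The element $\gamma$ acts on the minimal resolution of $S_s$. It fixes the nondegenerate lattice of rank $19$ pulled back from $X$, and it multiplies $\omega_s$ by $\zeta^{\pm1}$. Thus $\zeta$ has degree at most $3$ over $\Q$, and $a\in\{1,2,3,4,6\}$. The same holds for $b$.

If $c=\gcd(a,b)$, then $\mu_c$ acts in this way on every member. For a very general member, $T$ is a transcendental lattice of odd rank. Its only Hodge isometries are $\pm1$, so $c\leq2$.

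Suppose that $c=2$. Then $T$ is the anti-invariant lattice of an involution of a unimodular lattice, and $\vert\det T\vert$ is a power of $2$. The ternary form $T$ is therefore isotropic over $\R$ and over $\Q_p$ for all odd $p$. By Hilbert reciprocity and the Hasse--Minkowski theorem, it is isotropic over $\Q$. The curve $O(T)\backslash\mathcal D$ is then noncompact. But it receives a nonconstant holomorphic map from a general line in $\vert A\vert$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:19}}
Since $G$ is simply connected, $G=L\ltimes R$ with $L$ semisimple and simply connected and $R$ unipotent. In particular, $G$ has no nontrivial characters. Assume that $a\leq b$, and recall that $a+b=g+2\geq4$.

\emph{Step 1.} I show that $a\neq1$.

Suppose that $f_a$ is linear. By complete reducibility, $L$ fixes a vector $s$ with $f_a(s)\neq0$. This vector lies in $U$, where $G$ acts freely, so $L$ is trivial. Then $G$ is unipotent and has no torsion. But it contains $\mu_b$ with $b\geq3$.

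\emph{Step 2.} The remaining cases are $(a,b)=(2,3)$ with $g=3$, and $(a,b)=(3,4)$ with $g=5$.

In both cases $G$ has torsion and dimension at most $5$, so $L=\SL_2$ and $\dim R=g-3$. Let $e\in\{2,4\}$ be the even degree, and denote the cubic invariant by $f_3$. Write
\[
\PS(U)\cap\{f_3=0\}=G\cdot[s]=G/\mu_e,
\]
choosing $s$ so that $\mu_e\subset L$. The involution of $\mu_e$ is $z=-1\in\SL_2$. Let $V^\pm$ be the eigenspaces of $z$, and let $Z$ be its centralizer in $G$. I claim that
\begin{equation}\label{eq:orbit}
\PS(V^-)\cap\PS(U)=Z\cdot[s]=Z/\mu_e.
\end{equation}
We have $zs=-s$, which gives one inclusion. Conversely, the cubic $f_3$ is $z$-invariant, so it vanishes on $V^-$. Every point of the left-hand side is therefore of the form $\gamma[s]$. Then $\gamma^{-1}z\gamma$ is an involution in $\mu_e$, so it equals $z$, and $\gamma\in Z$.

\emph{Step 3.} The element $z$ is not central in $G$.

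Otherwise $V^+$ and $V^-$ are $G$-submodules, and $\dim V^-=g+1$ by \eqref{eq:orbit}. Then $V^+$ is a one-dimensional summand, on which $G$ acts trivially. This gives an invariant linear form, whereas $\C[V]^G$ is generated in degrees $e$ and $3$.

\emph{Step 4.} It follows that $g=5$ and $e=4$, and that $R\simeq\C^2$ is the standard representation of $\SL_2$. Thus $Z=\SL_2$. By \eqref{eq:orbit}, $V^-$ has dimension $4$, and a general point of $\PS(V^-)$ has a stabilizer of order $4$ in $\SL_2$.

As $z$ acts by $-1$, the module $V^-$ is $\C^2\oplus\C^2$ or $\Sym^3\C^2$. The stabilizer of a general point of $\PS(V^-)$ has order $2$ in the first case and $12$ in the second. This contradiction proves Theorem~\ref{thm:19}, and with it Theorem~\ref{thm:main}(i). \qed

\begin{rem}
For arbitrary weak Fano $3$-folds, the lattice $N$ can have rank $19$. This happens for a crepant resolution of the toric quartic $\{x_1x_2x_3x_4=x_0^4\}$. Its four triple points give four hyperplanes of members that are not Du Val, so Proposition~\ref{pro:codim} fails.
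\end{rem}

\section{Blowups of semi-Fano $3$-folds}\label{sec:blowups}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $x\in Y$ be a general point. No line of $Y$ passes through $x$, because a free rational curve on $X$ has anticanonical degree at least $2$. Let $X'\to X$ be the blowup of $x$, with exceptional divisor $E$, so that $-K_{X'}=A-2E$.

Hyperplanes containing the embedded tangent space at $x$ define members of $\vert A-2E\vert$. A base point of these members, on $E$ or away from it, would give a line through $x$ meeting $Y$ in a scheme of length at least $3$. Since $Y$ is cut out by quadrics, this line would lie on $Y$. Hence $\vert A-2E\vert$ is basepoint free. Its degree is $2g-10>0$, so $X'$ is weak Fano.

A general member of $\vert A-2E\vert$ meets $E$. Every other prime divisor of $X'$ maps onto a surface in $Y$, or onto a curve that does not contain $x$. In both cases the image meets the corresponding hyperplane away from $x$. So no divisor is contracted to a point, and $X'$ is semi-Fano. By (i), $\rho(X)+1=\rho(X')\leq18$.
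\end{proof}

\begin{exa}[Proof of Theorem~\ref{thm:main}(iv)]
The Burkhardt quartic $Y_0\subset\PS^4$ has $45$ nodes, and a projective small resolution $X_0$ of Picard rank $16$ \cite{Kal11,CHNP13}. Let $C\subset X_0$ be the curve over a node $p$, and let $X\to X_0$ be its blowup, with exceptional divisor $E$. Then $X$ is nonsingular and $\rho(X)=17$.

The $3$-fold $X$ is a small resolution of the blowup of $Y_0$ at $p$. If $H$ is the hyperplane class, then $-K_X=H-E$. This class is basepoint free of degree $2$, and it defines the projection from $p$. The fibres of the projection on the blowup of $Y_0$ lie in lines through $p$. So all fibres on $X$ have dimension at most $1$, and $X$ is semi-Fano.

The group $\Aut^0X$ preserves $H$, so it embeds in the group $D\subset\mathrm{PGL}_5$ of transformations that fix every node of $Y_0$. The simple group $\mathrm{PSp}_4(\F_3)$ acts irreducibly on $\C^5$, permutes the nodes and normalizes $D$. The nodes span $\PS^4$, so $D$ is diagonalizable. Its at most five weight spaces are permuted by a simple group of order $25920$, and hence each of them is invariant. By irreducibility $D$ is trivial.

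Thus $\Aut^0X$ is trivial. The group $\Aut X$ is a linear algebraic group, since it acts faithfully on the anticanonical model, so it is finite.
\end{exa}

\end{document}
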